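\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\calM{{\cal M}}
\def\calC{{\cal C}}
\def\calD{{\cal D}}
\def\smes{{\cal S}_{\cal M}}

\begin{document}

\begin{center}
\Large\bf Chemotaxis: a short route from the kinetic model\\ to duality solutions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
James and Vauchelet proved that a one-dimensional kinetic model of chemotaxis converges to a nonlocal conservation law, and that this law has a unique nonnegative duality solution with a prescribed flux. A shorter proof of both results is given. The chemoattractant solves a Hamilton--Jacobi equation whose nonlocal term is Lipschitz for the uniform norm. One maximum principle then yields uniqueness, existence and the hydrodynamic limit, with a rate of convergence. The duality property follows by mollifying from the left and from the right.
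\end{abstract}

\section{Introduction}

Swimming bacteria move up the gradient of an attractant by changing direction less often when they are heading the right way. This is described by the kinetic model of Othmer, Dunbar and Alt \cite{oda}. When the cells produce the attractant themselves and turns are frequent, Dolak and Schmeiser \cite{ds} found that the density $\rho$ and the concentration $S$ should obey, in one space dimension,
\begin{equation}\label{hydro}
\pa_t\rho+\pa_x\big(a(\pa_xS)\rho\big)=0,\qquad -\pa_{xx}S+S=\rho,
\end{equation}
with a nondecreasing function $a$. The density may form Dirac masses in finite time. The velocity jumps exactly where these masses sit, so the product $a(\pa_xS)\rho$ has to be defined.

For linear $a$, a theory based on gradient flows is due to Carrillo {\sl et al.} \cite{cdfls}. The nonlinear case was settled by James and Vauchelet \cite{jv}, using the duality solutions of Bouchut and James \cite{bj}. They identified the correct flux, proved existence and uniqueness for every finite nonnegative initial measure, and justified the hydrodynamic limit. For existence, they solve the dynamics of finitely many colliding aggregates and apply the weak stability theorem for duality solutions. For uniqueness, they derive entropy inequalities for $\pa_xS$ and use Kru\v{z}kov's doubling of variables. The hydrodynamic limit is a further compactness argument. The later accounts \cite{jv2,jv3}, which treat more general potentials, keep the same scheme for existence and uniqueness when $a$ is nonlinear.

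Our purpose is to prove the two main theorems of \cite{jv} without aggregates, entropies, doubling of variables or extraction of subsequences. We keep from \cite{jv} the flux, the bound $\pa_{xx}S\le S$, and the evolution equation for $S$. That equation can be written
$$
\pa_tS+A(\pa_xS)=N(S),\qquad A'=a,
$$
and in \cite{jv} it is differentiated in $x$. We leave it as it stands. Although $N(S)$ involves $\pa_xS$, an integration by parts shows that $N$ is Lipschitz for the uniform norm of $S$ alone. Two solutions can therefore be compared by a maximum principle. Kinetic solutions satisfy the same equation up to errors of order $\eps$ in $L^1$, so the same comparison shows that they form a Cauchy family.

The tools are classical. Uniqueness of semiconcave solutions of local convex Hamilton--Jacobi equations goes back to Douglis \cite{douglis} and Kru\v{z}kov, and our comparison argument adapts the proof in \cite[Section 3.3.3]{evans}. The use of semiconcavity together with errors measured in $L^1$ is that of Lin and Tadmor \cite{lt}. The duality property comes from the commutator of DiPerna and Lions \cite{dl}, which has a sign when the mollifier is one-sided. Related results on linear equations are in \cite{pr,ls}. What we add is the Lipschitz bound on $N$ and the resulting joint treatment of the kinetic and limit problems.

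The argument also gives the rate $\sqrt\eps$ for $S$ in the uniform norm. The closest result we know is due to Fabr\`eges {\sl et al.} \cite{fltv}, who obtain this rate in the stronger Wasserstein distance $W_1$, for linear $a$ and the Newtonian potential.

Section \ref{sec:model} presents the model. Section \ref{sec:dual} recalls the linear facts needed to state the theorems, and then states them. Section \ref{sec:S} collects the properties of $S$. The comparison estimate and the duality property are proved in Section \ref{sec:uniq}, and Section \ref{sec:conv} completes the proofs.

\section{Modelling}\label{sec:model}

\subsection{Kinetic model}

Cells have velocity $v\in V=\{-c,c\}$, with $c>0$. As in \cite{jv}, the turning rate is $\Phi=\phi_0(1+\phi)$, where $\phi_0>0$ and $\phi\in C^\infty(\RR)$ is odd, nonincreasing, and equal to $-\lambda$ on $(\alpha,+\infty)$ for some $\alpha>0$ and $0<\lambda<1$. The model reads
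\begin{equation}\label{kin}
\left\{\begin{array}{l}
\displaystyle\pa_tf_\eps+v\pa_xf_\eps=\frac1\eps\big(\Phi(-v\pa_xS_\eps)f_\eps(-v)-\Phi(v\pa_xS_\eps)f_\eps(v)\big),\\[3mm]
-\pa_{xx}S_\eps+S_\eps=\rho_\eps:=f_\eps(c)+f_\eps(-c).
\end{array}\right.
\end{equation}
The only bounded solution of the second equation is
$$
S_\eps=K*\rho_\eps,\qquad K(x)=\tfrac12e^{-|x|},\qquad K''=K-\delta_0.
$$
All convolutions are in $x$. A {\it kinetic solution} is a nonnegative $f_\eps\in C([0,T];L^1(\RR\times V))$ that solves \eqref{kin} in distributions, with $S_\eps=K*\rho_\eps$. The continuous solutions considered in \cite{jv} are of this kind. Indeed, once $S_\eps$ is given, the first equation is a linear system with bounded speeds and bounded positive turning rates, and the data are nonnegative and integrable.

Set
$$
a(u)=-c\,\phi(cu),\qquad A(u)=\int_0^ua,\qquad \tau=\frac{\eps}{2\phi_0}.
$$
Then $|a|\le c$, $a'\ge0$, and $a'$, $a''$ are bounded. Since $\phi$ is odd, the first equation of \eqref{kin} is
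\begin{equation}\label{bgk}
\pa_tf_\eps+v\pa_xf_\eps=\frac{F[\rho_\eps]-f_\eps}{\tau},\qquad
F[\rho]=\frac12\Big(1+\frac{v}{c^2}\,a(K'*\rho)\Big)\rho.
\end{equation}

\subsection{Hydrodynamic equation}

The current $j_\eps=c\,(f_\eps(c)-f_\eps(-c))$ satisfies $|j_\eps|\le c\rho_\eps$, and the moments of \eqref{bgk} are
\begin{equation}\label{moments}
\pa_t\rho_\eps+\pa_xj_\eps=0,\qquad
\tau\,(\pa_tj_\eps+c^2\pa_x\rho_\eps)=a(\pa_xS_\eps)\rho_\eps-j_\eps.
\end{equation}
In particular the mass is conserved. Following \cite{jv}, define the flux
\begin{equation}\label{flux}
J[S]=-\pa_x\big(A(\pa_xS)\big)+a(\pa_xS)\,S.
\end{equation}
Since $\rho_\eps(t)\in L^1$, the function $\pa_xS_\eps(t)$ is absolutely continuous, and the chain rule gives $J[S_\eps]=a(\pa_xS_\eps)\rho_\eps$. Eliminating $j_\eps$ from \eqref{moments}, we find
\begin{equation}\label{wave}
\pa_t\rho_\eps+\pa_xJ[S_\eps]=\tau\,(c^2\pa_{xx}\rho_\eps-\pa_{tt}\rho_\eps).
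\end{equation}
The case $\tau=0$ is the precise form of \eqref{hydro} that we study:
\begin{equation}\label{limit}
\pa_t\rho+\pa_xJ[S]=0\quad\mbox{in }\calD'((0,T)\times\RR),\qquad S=K*\rho.
\end{equation}

\section{Duality solutions}\label{sec:dual}

\subsection{Notations}

We write $\calM_b(\RR)$ for the finite measures, with the topology $\sigma(\calM_b,C_0)$, and $\smes=C([0,T];\calM_b(\RR))$. By the Banach--Steinhaus theorem, each element of $\smes$ has bounded mass. The space $W^{1,\infty}(\RR)$ carries its weak-$*$ topology; this is the meaning to be given to continuity in time, since norm continuity fails as soon as a Dirac mass moves. The norm of $L^p(\RR)$ is $\|\cdot\|_p$, and ${\rm TV}$ is the total variation on $\RR$.

Throughout, $M>0$ is an upper bound for the masses under consideration. Constants $C$ depend only on $M$, $T$, $c$ and $\Phi$.

\subsection{Linear conservation equations}

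Let $b\in L^\infty((0,T)\times\RR)$ satisfy the one-sided Lipschitz condition $\pa_xb\le\beta$, with $\beta\in L^1(0,T)$. For $0<s\le T$, consider the locally Lipschitz solutions of
\begin{equation}\label{back}
\pa_tp+b\,\pa_xp=0\quad\mbox{a.e. in }(0,s)\times\RR.
\end{equation}
Such a solution is {\it reversible} if it is locally constant on the set of points at which some solution with zero final datum does not vanish.

\begin{definition}[\cite{bj}]
An element $\rho\in\smes$ is a duality solution of $\pa_t\rho+\pa_x(b\rho)=0$ if $t\mapsto\int p(t,x)\rho(t,dx)$ is constant on $[0,s]$, for every $s$ and every reversible solution $p$ of \eqref{back} with compact support in $x$.
\end{definition}

We need only the following description of the objects that appear in the main theorem.

\begin{theorem}[Bouchut, James {\cite[Section 4]{bj}}]\label{thm:BJ}\
\begin{enumerate}
\item For each Lipschitz function $q$, equation \eqref{back} has exactly one reversible solution with $p(s,\cdot)=q$, namely $p(t,x)=q(X(s,t,x))$. The {\bf backward flow} $X$, which corresponds to $q(x)=x$, is Lipschitz in $(t,x)$ and nondecreasing in $x$.
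\item There is a bounded Borel function $\widehat b$, equal to $b$ almost everywhere and called a {\bf universal representative}, such that every duality solution satisfies $\pa_t\rho+\pa_x(\widehat b\rho)=0$ in distributions.
\end{enumerate}
\end{theorem}

\subsection{Main results}

\begin{definition}[\cite{jv}]\label{def:sol}
A pair $(\rho,S)\in\smes\times C([0,T];W^{1,\infty}(\RR))$ is a duality solution of \eqref{hydro} if
\begin{enumerate}
\item $-\pa_{xx}S+S=\rho$ weakly at each time, that is, $S=K*\rho$;
\item $b=a(\pa_xS)$ satisfies $\pa_xb\le\beta$ for some $\beta\in L^1_{loc}(0,T)$;
\item $\pa_t\rho+\pa_x(b\rho)=0$ in the duality sense on $(t_1,t_2)$ whenever $0<t_1<t_2<T$.
\end{enumerate}
\end{definition}

The next two statements are Theorems 3.9 and 3.10 of \cite{jv}, with the addition of \eqref{rate}.

\begin{theorem}\label{thm:main}
Let $\rho^{ini}\in\calM_b(\RR)$ be nonnegative and let $T>0$. There is exactly one duality solution $(\rho,S)$ of \eqref{hydro} such that $\rho\ge0$, $\rho(0)=\rho^{ini}$ and \eqref{limit} holds. The universal representative and the backward flow of $b=a(\pa_xS)$ satisfy
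$$
\widehat b\rho=J[S]\quad\mbox{as measures},\qquad \rho(t)=X(t,0,\cdot)_\#\rho^{ini}.
$$
\end{theorem}

\begin{theorem}\label{thm:kin}
Let $(\rho,S)$ be as above. Let $f_\eps$ be kinetic solutions with $\rho_\eps(0)=\eta_\eps*\rho^{ini}$, where $\eta_\eps$ is a mollifier. As $\eps\to0$, $\rho_\eps\to\rho$ in $\smes$, and $S_\eps\to S$ weakly-$*$ in $W^{1,\infty}(\RR)$, uniformly on $[0,T]$. Moreover,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\|S_\eps(t)-S(t)\|_\infty\le C\big(\|\eta_\eps*K-K\|_\infty+\sqrt\eps\,\big).
\end{equation}
\end{theorem}

\section{Properties of the chemoattractant}\label{sec:S}

\subsection{One-sided estimates}

Time plays no role in this subsection. Consider the convex set
$$
\calC=\{K*\rho\ :\ \rho\in\calM_b(\RR),\ \rho\ge0,\ \rho(\RR)\le M\}.
$$
Since $|K'|=K\le\frac12$, $\int K=1$ and $S''=S-\rho$, every $S\in\calC$ satisfies
\begin{equation}\label{bounds}
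\|S\|_\infty,\ \|S'\|_\infty\le\frac M2,\qquad \|S\|_1,\ \|S'\|_1\le M,\qquad {\rm TV}(S')\le2M,\qquad S''\le\frac M2.
\end{equation}
From now on $\beta=\frac M2\|a'\|_\infty$.

\begin{lemma}\label{lem:vel}
Let $S=K*\rho\in\calC$, $u=S'$, and
$$
\widehat a(x)=\int_0^1a\big(\theta u(x^+)+(1-\theta)u(x^-)\big)\,d\theta.
$$
Then $\widehat a=a(u)$ almost everywhere, $J[S]=\widehat a\rho$, and $\widehat a(y)-\widehat a(x)\le\beta(y-x)$ for all $x<y$.
\end{lemma}

\begin{proof}
The function $u$ has countably many jumps, which gives the first claim. Vol'pert's chain rule \cite[Theorem 3.96]{afp} states that $(A(u))'=\widehat a\,u'$ as measures, for $u\in BV(\RR)$ and $A\in C^1$. Since $u'=S-\rho$, this gives the second claim. Finally $u(y^\pm)\le u(x^\pm)+\frac M2(y-x)$ by \eqref{bounds}, and $a$ is nondecreasing and Lipschitz.
\end{proof}

Define
\begin{equation}\label{N}
N(S)=K*A(S')-K'*\big(a(S')S\big).
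\end{equation}
The third item of the next lemma is the key observation.

\begin{lemma}\label{lem:N}
Let $S_1,S_2\in\calC$ and $\sigma=S_1-S_2$. Then
\begin{enumerate}
\item $A(S_1')-A(S_2')=\bar a\,\sigma'$, where $|\bar a|\le c$ and $\bar a'\le\beta$ in distributions;
\item $\|\sigma'\|_2^2\le4M\|\sigma\|_\infty$;
\item $\|N(S_1)-N(S_2)\|_\infty\le\Lambda\|\sigma\|_\infty$, where $\Lambda$ depends only on $M$ and $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S_\theta=\theta S_1+(1-\theta)S_2\in\calC$ and
$$
\bar a=\int_0^1a(S_\theta')\,d\theta,\qquad h=\int_0^1a'(S_\theta')\,d\theta.
$$
The first item follows from Lemma \ref{lem:vel} applied to each $S_\theta$.

Since $\sigma\in W^{1,1}(\RR)$, an integration by parts gives
\begin{equation}\label{ibp}
\Big|\int G\,\sigma'\,dy\Big|\le{\rm TV}(G)\,\|\sigma\|_\infty
\end{equation}
for every $G$ of bounded variation. The second item is the case $G=\sigma'$.

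For the third, we use $a(S_1')-a(S_2')=h\sigma'$ to write
$$
N(S_1)(x)-N(S_2)(x)=\int G_x(y)\,\sigma'(y)\,dy-K'*\big(a(S_2')\sigma\big)(x),
$$
where
$$
G_x(y)=K(x-y)\,\bar a(y)-K'(x-y)\,h(y)\,S_1(y).
$$
The convolution term is at most $c\|\sigma\|_\infty$ in absolute value. By \eqref{bounds}, and because $a$ and $a'$ are bounded and Lipschitz, the five factors in $G_x$ have supremum and total variation bounded in terms of $M$ and $a$. The same is then true of $G_x$, uniformly in $x$, and \eqref{ibp} concludes the proof.
\end{proof}

\subsection{A Hamilton--Jacobi equation}

To treat both problems at once, we use the following term. For $\eps>0$, an {\it $\eps$-solution} is the pair $(\rho,S)$ associated with a kinetic solution of mass at most $M$. A {\it $0$-solution} is a solution of \eqref{limit} with $\rho\in\smes$, $\rho\ge0$ and mass at most $M$. In both cases $S(t)\in\calC$. Also $S$ is continuous on $[0,T]\times\RR$, because it is Lipschitz in $x$ and $K\in C_0(\RR)$.

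\begin{lemma}\label{lem:HJ}
If $(\rho,S)$ is an $\eps$-solution, with $\eps\ge0$, then
\begin{equation}\label{HJ}
\pa_t(S+r)+A(\pa_xS)=N(S)+e,
\end{equation}
where $r\in C([0,T];W^{1,1}(\RR))$ and $\|r(t)\|_{W^{1,1}}+\|e(t)\|_1\le C\eps$. Moreover $S+r\in W^{1,1}((0,T)\times\RR)$.
\end{lemma}

\begin{proof}
Since $K''=K-\delta_0$, we have $K*\pa_xJ[S]=A(\pa_xS)-N(S)$. For $\eps=0$, convolving \eqref{limit} with $K$ gives \eqref{HJ} with $r=e=0$. For $\eps>0$, convolving \eqref{wave} with $K$ gives \eqref{HJ} with
$$
r=\tau\,\pa_tS=-\tau K'*j_\eps,\qquad e=\tau c^2\pa_{xx}S=\tau c^2(S-\rho).
$$
The estimates follow from $\pa_xr=\tau(j_\eps-K*j_\eps)$ and $\|j_\eps\|_1\le cM$. Finally $A(\pa_xS)$ and $N(S)$ are bounded in $L^1(\RR)$ by \eqref{bounds}, so \eqref{HJ} shows that $\pa_t(S+r)$ is integrable.
\end{proof}

\section{Uniqueness and duality for the hydrodynamical problem}\label{sec:uniq}

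\subsection{Comparison of solutions}

\begin{proposition}\label{prop:stab}
For $i=1,2$, let $(\rho_i,S_i)$ be an $\eps_i$-solution, with $\eps_i\ge0$. Then
$$
\sup_{t\in[0,T]}\|S_1(t)-S_2(t)\|_\infty\le C\big(\|S_1(0)-S_2(0)\|_\infty+\sqrt{\eps_1+\eps_2}\,\big).
$$
\end{proposition}

\begin{proof}
Put $\eps=\eps_1+\eps_2$, $\sigma=S_1-S_2$, $r=r_1-r_2$ and $w=\sigma+r$. The function $w$ is continuous and belongs to $W^{1,1}((0,T)\times\RR)$. By Lemmas \ref{lem:N} and \ref{lem:HJ},
$$
\pa_tw+\bar a\,\pa_xw=N(S_1)-N(S_2)+E,\qquad E=e_1-e_2+\bar a\,\pa_xr,\qquad \|E(t)\|_1\le C\eps.
$$
Fix $\kappa>\|\sigma(0)\|_\infty$ and set
$$
k(t)=\kappa+\Lambda\int_0^t\|\sigma(s)\|_\infty\,ds,\qquad z=(w-k)_+.
$$
Since $k\ge\kappa>0$, the set $\{w>k\}$ has finite measure, so $z\in W^{1,1}((0,T)\times\RR)$. By Lemma \ref{lem:N}, $N(S_1)-N(S_2)\le k'$. Hence, almost everywhere,
$$
\pa_tz+\bar a\,\pa_xz=\big(N(S_1)-N(S_2)-k'+E\big){\bf 1}_{\{w>k\}}\le|E|.
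$$
We integrate in $x$. Since $z\ge0$ and $\pa_x\bar a\le\beta$, we obtain
$$
\frac d{dt}\int z\,dx\le\beta\int z\,dx+C\eps.
$$
Initially $z(0)\le|r(0)|$, so Gronwall's lemma gives $\int z(t)\,dx\le C\eps$. Therefore
$$
\int\big(\sigma(t,x)-k(t)\big)_+\,dx\le\int z(t)\,dx+\|r(t)\|_1\le C\eps.
$$
The function $\sigma(t)$ is $M$-Lipschitz. If it exceeds $k(t)$ by $H>0$ at some point, the left-hand side is at least $H^2/M$. Thus $\sigma(t)\le k(t)+C\sqrt\eps$. Exchanging $S_1$ and $S_2$, we arrive at
$$
\|\sigma(t)\|_\infty\le\kappa+C\sqrt\eps+\Lambda\int_0^t\|\sigma(s)\|_\infty\,ds.
$$
We apply Gronwall's lemma again and let $\kappa$ decrease to $\|\sigma(0)\|_\infty$.
\end{proof}

\subsection{From distributional to duality solutions}

The next lemma is linear. Its statement is no surprise in view of the forward uniqueness of characteristics (see \cite{pr}, and \cite{ls} for continuous coefficients), but it has a direct proof.

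\begin{lemma}\label{lem:dual}
Let $b$ be a bounded Borel function such that $b(t,y)-b(t,x)\le\beta(y-x)$ for all $t$ and all $x<y$. Let $\rho\in\smes$ be a nonnegative distributional solution of $\pa_t\rho+\pa_x(b\rho)=0$. Then $\rho$ is a duality solution, and $\rho(s)=X(s,0,\cdot)_\#\rho(0)$ for all $s\in[0,T]$.
\end{lemma}

\begin{proof}
Fix $s$ and a bounded nondecreasing Lipschitz function $q$. By Theorem \ref{thm:BJ}, $p(t,x)=q(X(s,t,x))$ is a bounded Lipschitz solution of \eqref{back} with $0\le\pa_xp\le L$ for some $L$. We claim that $I(t)=\int p(t,x)\rho(t,dx)$ is constant on $[0,s]$.

Let $\zeta\ge0$ be smooth, with integral $1$ and support in $[0,\delta]$. Then
$$
\pa_t(\zeta*\rho)+\pa_x\big(\zeta*(b\rho)\big)=0,
$$
so the continuous function $\zeta*\rho$ belongs to $W^{1,1}((0,T)\times\RR)$. Combining this equation with \eqref{back} gives
\begin{equation}\label{comm}
\frac d{dt}\int p\,(\zeta*\rho)\,dx=\iint\pa_xp(t,x)\,\zeta(x-y)\,\big(b(t,y)-b(t,x)\big)\,\rho(t,dy)\,dx.
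\end{equation}
Only points with $0\le x-y\le\delta$ contribute, and for them $b(t,y)-b(t,x)\ge-\beta\delta$. The other factors are nonnegative, so \eqref{comm} is at least $-\beta\delta LM$. Since $\int p\,(\zeta*\rho)\,dx$ differs from $I(t)$ by at most $\delta LM$, letting $\delta\to0$ shows that $I$ is nondecreasing.

If instead $\zeta$ is supported in $[-\delta,0]$, then \eqref{comm} is at most $\beta\delta LM$, so $I$ is nonincreasing. This proves the claim.

Every compactly supported Lipschitz function $q$ is the difference of two bounded nondecreasing Lipschitz functions, so the claim holds for it too. By Theorem \ref{thm:BJ}, this covers all compactly supported reversible solutions, and $\rho$ is a duality solution. The equality $I(s)=I(0)$ for all such $q$ is the push-forward formula.
\end{proof}

\section{Convergence for the kinetic model}\label{sec:conv}

The limit solution will be built from kinetic solutions. Their existence is known (see \cite{nv}), and we include the standard argument.

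\begin{lemma}\label{lem:kin}
For $\eps>0$ and nonnegative $f^{ini}\in L^1(\RR\times V)$, there is a kinetic solution with initial datum $f^{ini}$.
\end{lemma}

\begin{proof}
Consider the closed set of nonnegative $f\in C([0,T];L^1(\RR\times V))$ whose mass equals that of $f^{ini}$ at all times. With $\rho=f(c)+f(-c)$, put
$$
\Gamma f(t,x,v)=e^{-t/\tau}f^{ini}(x-vt,v)+\frac1\tau\int_0^te^{-(t-s)/\tau}F[\rho(s)]\big(x-v(t-s),v\big)\,ds.
$$
Since $F[\rho]$ is nonnegative and has the same mass as $\rho$, the map $\Gamma$ preserves this set. On it, $F$ is Lipschitz for the $L^1$ norm, because $\|K'*\mu\|_\infty\le\frac12\|\mu\|_1$. Hence an iterate of $\Gamma$ is a contraction, and the fixed point solves \eqref{bgk}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:kin}]
{\it Uniqueness.} Two solutions as in Theorem \ref{thm:main} are $0$-solutions for $M$ large enough, and they have the same initial datum. By Proposition \ref{prop:stab} they have the same $S$, hence the same $\rho=S-\pa_{xx}S$.

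\medskip
{\it Convergence.} Let $f_\eps$ be any family as in Theorem \ref{thm:kin}; Lemma \ref{lem:kin} provides one. Take $M\ge\rho^{ini}(\RR)$. Since $K$ is uniformly continuous,
\begin{equation}\label{init}
\|S_\eps(0)-K*\rho^{ini}\|_\infty\le M\|\eta_\eps*K-K\|_\infty\longrightarrow0.
\end{equation}
By Proposition \ref{prop:stab}, $(S_\eps)$ is Cauchy in $C([0,T];C_0(\RR))$ as $\eps\to0$. Call its limit $S$.

For $\psi\in C_c^\infty(\RR)$, the quantity $\int\psi\rho_\eps\,dx=\int(\psi-\psi'')S_\eps\,dx$ converges uniformly in $t$. The mass bound extends this to all $\psi\in C_0(\RR)$. Thus $\rho_\eps$ converges in $\smes$ to some $\rho\ge0$ of mass at most $M$, with $\rho(0)=\rho^{ini}$ and $S=K*\rho$.

By the second item of Lemma \ref{lem:N}, $\pa_xS_\eps\to\pa_xS$ in $C([0,T];L^2(\RR))$. Together with \eqref{bounds}, this shows that $S\in C([0,T];W^{1,\infty}(\RR))$ and that $S_\eps\to S$ weakly-$*$ in $W^{1,\infty}(\RR)$, uniformly in time. Since $A$ and $a$ are Lipschitz, it also gives $J[S_\eps]\to J[S]$ in distributions. The right-hand side of \eqref{wave} tends to zero in distributions, so $(\rho,S)$ is a $0$-solution. Estimate \eqref{rate} now follows from Proposition \ref{prop:stab} and \eqref{init}.

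\medskip
{\it Duality.} Let $\widehat a(t,\cdot)$ be the velocity associated with $S(t)$ by Lemma \ref{lem:vel}. It is Borel in $(t,x)$, because $\pa_xS(t,x^\pm)$ are the one-sided derivatives of a continuous function. By that lemma, \eqref{limit} reads $\pa_t\rho+\pa_x(\widehat a\rho)=0$, and $\widehat a$ satisfies the hypothesis of Lemma \ref{lem:dual}.

Reversible solutions depend on the coefficient only almost everywhere, and $\widehat a=a(\pa_xS)$ almost everywhere. Lemma \ref{lem:dual}, applied on $[0,T]$ and on its subintervals, therefore shows that $(\rho,S)$ satisfies Definition \ref{def:sol} and that $\rho(t)=X(t,0,\cdot)_\#\rho^{ini}$.

Finally, Theorem \ref{thm:BJ} and \eqref{limit} give $\pa_x(\widehat b\rho-J[S])=0$. A finite measure on $(0,T)\times\RR$ that is invariant under translations in $x$ is zero, so $\widehat b\rho=J[S]$.
\end{proof}

\begin{remark}
The uniqueness step does not use the duality property. It applies to every nonnegative solution of \eqref{limit} in $\smes$. The bound on $a''$ enters only through the variation of $h$ in Lemma \ref{lem:N}. It holds under the assumptions of \cite{jv}, but the argument does not cover the extension to $a\in C^1$ obtained in \cite{jv2}.
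\end{remark}

\end{document}
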